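\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[Signature and natural slope]{The signature and natural slope of a knot, \\ without triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Davies, Juh\'asz, Lackenby, and Toma\v{s}ev that bounds the difference between twice the signature and the natural slope of a hyperbolic knot by a constant times $\vol \cdot \inj^{-3}$. We push a spanning surface out of one small ball after another, and bound the topology of the result by counting circles on round spheres. Together with the Margulis lemma, the same argument lowers the exponent from $3$ to $1/2$, which is optimal.
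\end{abstract}

\maketitle

\section{Introduction}

The signature of a knot is computed from a surface that the knot bounds, and belongs to 4-dimensional topology. The shape of the cusp of a hyperbolic knot comes from a rigid 3-dimensional geometry. Davies, Juh\'asz, Lackenby, and Toma\v{s}ev~\cite{DJLT} discovered that the second of these approximately determines the first. The purpose of this paper is to give a simpler proof of their theorem.

Let $K$ be a hyperbolic knot in $S^3$, let $M := S^3 \setminus K$, and let $N \subset M$ be the interior of the maximal cusp. The cusp torus is a quotient $\CC/\Lambda$, where the lattice $\Lambda$ is generated by the longitude $\lambda$ and the meridian $\mu$. Following~\cite{DJLT}, the \emph{natural slope} and the \emph{injectivity radius} of $K$ are
\[
\slope(K) := \Re(\lambda/\mu) \quad \text{and} \quad \inj(K) := \inf \{\, \inj_x(M) : x \in M \setminus N \,\}.
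\]
We write $\vol(K)$ for the volume of $M$ and $\sigma(K)$ for the signature. The following is \cite[Theorem~1.1]{DJLT}. Our proof occupies Sections~\ref{sec:cusp}--\ref{sec:signature}.

\begin{theorem}\label{thm:main}
There is a constant $c_1$ such that every hyperbolic knot $K$ satisfies
\[
|2\sigma(K) - \slope(K)| \le c_1 \vol(K) \inj(K)^{-3}.
\]
\end{theorem}

The proof quotes two substantial results, both also used in~\cite{DJLT}: the 6-theorem and the signature formula of Gordon and Litherland. If we also allow the Margulis lemma, then the same method gives a stronger inequality, which we prove in Section~\ref{sec:thin}.

\begin{theorem}\label{thm:sharp}
There is a constant $c_2$ such that every hyperbolic knot $K$ satisfies
\[
|2\sigma(K) - \slope(K)| \le c_2 \vol(K) \inj(K)^{-1/2}.
\]
\end{theorem}

No smaller exponent is possible; see Proposition~\ref{prop:optimal}. That proposition is the only place where we use a result of~\cite{DJLT}.

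\subsection{Spanning surfaces}

A \emph{spanning surface} for $K$ is a compact connected surface in $S^3$ with boundary $K$. It need not be orientable. We call a surface \emph{planar} if each of its components embeds in $S^2$. Both theorems follow from the next result, proved in Section~\ref{sec:surface}. It says that a spanning surface that is standard near the thin part of $M$ can be replaced by a small one, however complicated it is elsewhere.

\begin{theorem}\label{thm:surface}
There is a constant $c_3$ with the following property. Let $F_0$ be a smooth spanning surface for a hyperbolic knot $K$, let $U \subset M$ be an open set with compact complement, and let $\eps \in (0,1]$. Suppose that
\begin{enumerate}
\item $\inj_x(M) \ge 10\eps$ for every $x \in M \setminus U$;
\item $A := F_0 \cap U$ is planar and totally geodesic.
\end{enumerate}
Then $K$ has a spanning surface $F$, with the same boundary slope as $F_0$, such that
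\[
b_1(F) \le c_3 \left( \vol(K) \, \eps^{-3} + \Area(A) \, \eps^{-2} \right).
\]
\end{theorem}

For Theorem~\ref{thm:main}, the set $U$ is a cusp and $A$ is a single annulus. For Theorem~\ref{thm:sharp}, we add Margulis tubes to $U$ and meridian discs to $A$.

\subsection{Earlier work}

We take from~\cite{DJLT} the plan of applying the Gordon--Litherland formula to a small spanning surface whose boundary slope is determined by an even integer nearest to $\slope(K)$. The difference lies in the construction of the surface, which is the bulk of their proof. They triangulate the knot exterior using a Voronoi diagram, with points chosen at two scales so that it restricts to a Euclidean Voronoi diagram on the boundary torus. They then show, by a numerical estimate based on work of Cao and Meyerhoff~\cite{CM}, that the desired boundary curve meets each edge at most once, and they extend this curve to a normal surface. None of these steps is needed here. Our surface has the correct slope from the start and is never altered near $K$. So nothing has to be matched along the cusp torus, and the cusp enters only through the area of one annulus.

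The packing argument below goes back to J{\o}rgensen and Thurston \cite[\S5.11]{Thurston}. Replacing the part of a surface inside a ball by part of the boundary sphere is a standard comparison for area-minimising surfaces mod~2. It is in the spirit of the deformation theorem of Federer and Fleming~\cite{FF}, and Papasoglu~\cite{Papasoglu} used a similar move to bound Uryson width. Here, we use it to control genus.

The role of short geodesics was identified in \cite[Theorem~1.3]{DJLT}, which gives explicit correction terms for those that link $K$ an odd number of times. We do not reprove that result. Theorem~\ref{thm:sharp} might also be obtained by estimating those terms, but we have not seen it stated.

\section{The maximal cusp}\label{sec:cusp}

We use the upper half-space model $\HH^3 = \CC \times (0,\infty)$, and write
\[
N_h := (\CC \times (h,\infty))/\Lambda \quad \text{for } h \ge 1,
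\]
so that $N = N_1$. We regard the vertical lines in $N$ as running radially into $K$. The curves $\lambda$ and $\mu$ are oriented so that $\mu$ has linking number $+1$ with $K$ when $K$ is oriented parallel to $\lambda$. Let $a$ be the area of $\CC/\Lambda$, so that $\vol(N) = a/2$.

By maximality, some lift of $N$ is a Euclidean ball of diameter $1$. Its translates under $\Lambda$ are disjoint, so all non-zero elements of $\Lambda$ have length at least $1$. In particular, $a \ge \pi/4$. The 6-theorem of Agol~\cite{Agol} and Lackenby~\cite{Lackenby} states that Dehn filling along a slope of length greater than $6$ gives a manifold with infinite fundamental group. Filling along $\mu$ gives $S^3$, so $|\mu| \le 6$. Thus there is an essential loop of length at most $6$ through each point of $\partial N$. In summary,
\begin{equation}\label{eq:cusp}
1 \le |\mu| \le 6, \qquad \vol(K) \ge a/2 \ge \pi/8, \qquad \inj(K) \le 3.
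\end{equation}

For the rest of the paper, $n$ is an even integer with $|n - \slope(K)| \le 1$, and $\nu := \lambda - n\mu$.

\begin{lemma}\label{lem:annulus}
For each $h > 1$, there is a smooth spanning surface $F_0$ with boundary slope $\nu$ that meets $N_h$ in a totally geodesic annulus of area at most $18 \vol(K)$.
\end{lemma}

\begin{proof}
Adding a small half-twisted band to a spanning surface changes its boundary slope by $2\mu$ or $-2\mu$, according to the direction of the twist. So a Seifert surface with $|n|/2$ suitable bands added has slope $\nu$. Isotope it to meet $N_h$ in the vertical annulus $(\RR\nu \times (h,\infty))/\ZZ\nu$. This is totally geodesic and has area $|\nu|/h \le |\nu|$. Since
\[
|\Re(\nu/\mu)| = |\slope(K) - n| \le 1 \quad \text{and} \quad |\Im(\nu/\mu)| = a/|\mu|^2,
\]
it follows from~\eqref{eq:cusp} that $|\nu| \le |\mu| + a/|\mu| \le 6 + a \le 9a \le 18 \vol(K)$.
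\end{proof}

\section{Proof of Theorem~\ref{thm:surface}}\label{sec:surface}

We will bound $b_1(F)$ by cutting $F$ into planar pieces.

\begin{lemma}\label{lem:planar}
Let $F$ be a compact connected surface with one boundary circle, and let $G$ be a finite graph in its interior. If $F \setminus G$ is planar, then $b_1(F) \le 2b_1(G)$.
\end{lemma}

\begin{proof}
Suppose that a regular neighbourhood of $G$ has $s$ boundary circles. A connected surface has at most $2 - \chi$ boundary circles, so $s \le 2b_0(G) - \chi(G)$. The rest of $F$ is planar with $s+1$ boundary circles, so its Euler characteristic is at least $1-s$. Hence
\[
1 - b_1(F) = \chi(F) \ge \chi(G) + 1 - s \ge 1 - 2b_1(G). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We first cover the part of $M$ where nothing is known about $F_0$ by small balls. Let $Q$ be the closed $5\eps$-neighbourhood of $M \setminus U$. It is compact, and $\inj_x(M) \ge 5\eps$ on $Q$ because $\inj_x(M)$ is a 1-Lipschitz function of~$x$. Choose a maximal set of points $p_1, \dots, p_m \in Q$ whose pairwise distances are at least~$\eps$. Write $v(r)$ for the volume of a ball of radius $r$ in $\HH^3$. The open balls of radius $\eps/2$ about the $p_i$ are embedded and disjoint, so
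\begin{equation}\label{eq:balls}
m \le \vol(K)/v(\eps/2) \le 2\vol(K) \, \eps^{-3}.
\end{equation}
For the same reason, a ball of radius $4\eps$ in $\HH^3$ contains at most
\[
k := \sup_{0 < r \le 1} \frac{v(9r/2)}{v(r/2)} < \infty
\]
lifts of the points $p_i$.

Let $B_i$ be an open ball about $p_i$ with radius in $(\eps, 2\eps)$, and let $S_i$ be its boundary sphere. By maximality, the $B_i$ cover $Q$. Using Sard's theorem, we choose the radii one at a time so that $F_0, S_1, \dots, S_m$ are in general position: any two or three of them meet transversely, and no four have a common point.

\smallskip
We now push the surface out of each ball in turn. This gives compact embedded surfaces $F_1, \dots, F_m$ with boundary $K$, possibly disconnected, where $F_i$ is a union of some of the closed regions into which $F_0, S_1, \dots, S_i$ cut each other. Given $F_{i-1}$, general position implies that $F_{i-1} \cap S_i$ consists of disjoint simple closed curves. Each of them separates $S_i$, so the complementary regions have a checkerboard colouring. Let $X_i$ be the union of the closed black regions, taken to be empty if there are no curves, and set
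\[
F_i := (F_{i-1} \setminus B_i) \cup X_i.
\]
The two surfaces on the right meet exactly in their common boundary curves $\partial X_i = F_{i-1} \cap S_i$. So $F_i$ is again a surface of the required form.

Let $F$ be the component of $F_m$ containing $K$. It agrees with $F_0$ near $K$, so it has the same boundary slope. By construction,
\[
F \subset A_0 \cup S_1 \cup \dots \cup S_m, \quad \text{where} \quad A_0 := F_0 \setminus (B_1 \cup \dots \cup B_m).
\]
Since the balls cover $Q$, we have $A_0 \subset (A \setminus Q) \cup K$. In particular, $A_0$ lies in the planar surface $A \cup K$.

\smallskip
Next, we list the circles along which these pieces meet. On $S_i$, they are of two kinds. Those of the first kind are the intersections with other spheres. They are round, and there are at most $k$ of them, since two spheres that meet have centres within $4\eps$ of each other.

Circles of the second kind occur only when $S_i$ meets $A_0$, and are then the components of $S_i \cap F_0$. In this case, $p_i$ is within $2\eps$ of a point outside $Q$, so the open ball $B_i^+$ of radius $3\eps$ about $p_i$ lies in $U$. Hence $F_0 \cap B_i^+ = A \cap B_i^+$ is a union of disjoint totally geodesic discs. Each disc that meets $S_i$ does so in one round circle, and has area at least $\pi\eps^2$. Let $d_i$ be the number of circles of the second kind on $S_i$. No point lies in more than $k$ of the balls $B_i^+$, so
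\begin{equation}\label{eq:discs}
\pi\eps^2 \sum_{i=1}^m d_i \le k \Area(A).
\end{equation}

Let $\Gamma$ be the union of all the circles of both kinds. The closed sets $A_0, S_1, \dots, S_m$ meet each other only within $\Gamma$. So each component of $F \setminus \Gamma$ lies in one of them, and is therefore planar. By Lemma~\ref{lem:planar},
\[
b_1(F) \le 2b_1(F \cap \Gamma) \le 2b_1(\Gamma).
\]

It remains to count the edges of $\Gamma$. The number of circles is at most $L := \sum_i (k + d_i)$. A point on more than one circle is a triple point of $F_0, S_1, \dots, S_m$. So it lies on at most three circles, and on some $S_i$ it is a crossing between a circle of the first kind and another circle. Two round circles on a sphere cross at most twice, so there are at most $\sum_i 2k(k + d_i) = 2kL$ such points. Take these as the vertices of $\Gamma$, together with one more point on each circle. Then $\Gamma$ has at most $6kL + L \le 7kL$ edges. By~\eqref{eq:balls} and~\eqref{eq:discs},
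\[
b_1(F) \le 14kL \le 28k^2 \left( \vol(K) \, \eps^{-3} + \Area(A) \, \eps^{-2} \right). \qedhere
\]
\end{proof}

\section{From surfaces to the signature}\label{sec:signature}

Gordon and Litherland~\cite{GL} associate to a spanning surface $F$ a symmetric bilinear form $G_F$ on $H_1(F;\ZZ)$, and prove the following formula.

\begin{theorem}\label{thm:GL}
If $K'$ is the push-off of $K$ into a spanning surface $F$, oriented parallel to $K$, then
\[
\sigma(K) = \sigma(G_F) - \tfrac12 \operatorname{lk}(K,K').
\]
\end{theorem}

If $F$ has boundary slope $\nu$, then $\operatorname{lk}(K,K') = -n$. Since $|\sigma(G_F)| \le b_1(F)$ and $|n - \slope(K)| \le 1$, we obtain
\begin{equation}\label{eq:signature}
|2\sigma(K) - \slope(K)| \le 2b_1(F) + 1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps := \inj(K)/20$, which is less than $1$ by~\eqref{eq:cusp}. Choose $h > 1$ so close to $1$ that $\inj_x(M) \ge \inj(K)/2 = 10\eps$ outside $N_h$. Apply Theorem~\ref{thm:surface} to $U = N_h$ and the surface $F_0$ of Lemma~\ref{lem:annulus}. We obtain a spanning surface $F$ with slope $\nu$ such that
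\[
b_1(F) \le c_3 (\eps^{-3} + 18\eps^{-2}) \vol(K) \le 19 c_3 \vol(K) \, \eps^{-3}.
\]
As $1 \le 3\vol(K)\,\eps^{-3}$ by~\eqref{eq:cusp}, the theorem follows from~\eqref{eq:signature}, with $c_1 = 20^3(38c_3 + 3)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:thin}

We use the Margulis lemma in the following form; see \cite[Chapter~D]{BP}. There is a universal constant $\delta \in (0,1]$ such that the set $\{\, x \in M : \inj_x(M) < \delta \,\}$ consists of a cusp $N_h$ with $h > 1$ and finitely many tubes of constant radius about simple closed geodesics. The closures of these components are embedded and disjoint.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $U$ be the union of those components that contain a point of injectivity radius less than $\delta/2$. Then $N_h \subset U$, and the first hypothesis of Theorem~\ref{thm:surface} holds with the universal constant $\eps := \delta/20$. Each tube $V$ of $U$ contains a point of injectivity radius exactly $\delta/2$, and hence the embedded open ball of radius $\delta/2$ about that point. So $\vol(V) \ge v_0 := v(\delta/2)$.

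Let $F_0$ be as in Lemma~\ref{lem:annulus}. After an isotopy supported away from $N_h$, it meets each tube $V$ of $U$ in totally geodesic discs orthogonal to the core. If there is more than one disc in $V$, remove two adjacent ones, and join their boundaries by the annulus between them in $\partial V$, pushed slightly out of $V$. This gives another spanning surface with slope $\nu$. We may therefore assume that each tube contains at most one disc. Then $A = F_0 \cap U$ is planar and totally geodesic.

Suppose that $V$ has radius $R$ and core length $\ell$, so that $\vol(V) = \pi \ell \sinh^2 R$. A closed geodesic cannot lie entirely in $N$, so $\ell \ge 2\inj(K)$. Hence the area of the disc in $V$ is
\[
2\pi(\cosh R - 1) \le 2\pi \sinh R = 2\sqrt{\pi \vol(V)/\ell} \le \sqrt{2\pi/v_0} \, \vol(V) \inj(K)^{-1/2}.
\]
Summing over the tubes and adding the annulus in $N_h$, we get
\[
\Area(A) \le \left( 18 + \sqrt{2\pi/v_0} \, \inj(K)^{-1/2} \right) \vol(K).
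\]
Now apply Theorem~\ref{thm:surface} and~\eqref{eq:signature}. The result follows, since $\eps$ is universal, $\inj(K) \le 3$, and $\vol(K) \ge \pi/8$.
\end{proof}

\section{Twisting and the optimal exponent}

The knots used in \cite[Corollary~5.1]{DJLT} to show that the injectivity radius cannot be omitted also determine the best exponent.

\begin{proposition}\label{prop:optimal}
If $\alpha < 1/2$, then there is no constant $c$ such that
\[
|2\sigma(K) - \slope(K)| \le c \vol(K) \inj(K)^{-\alpha}
\]
for all hyperbolic knots $K$.
\end{proposition}

\begin{proof}
The closure of the pseudo-Anosov 3-braid $\sigma_1\sigma_2^{-1}$ and its axis form a hyperbolic two-component link with linking number $3$. Let $K_q$ be the knot obtained by adding $q$ full twists to the braid, that is, by $-1/q$ surgery on the axis. For such a family, \cite[Theorem~1.8]{DJLT} states that
\[
\slope(K_q) = -9q + O(1) \quad \text{and} \quad \sigma(K_q) = -4q + O(1)
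\]
as $q \to \infty$. So $2\sigma(K_q) - \slope(K_q) = q + O(1)$.

By Thurston's hyperbolic Dehn surgery theorem~\cite{Thurston}, for large $q$ the knots $K_q$ are hyperbolic with bounded volume, and the core of the surgery is the shortest closed geodesic. Its length is asymptotic to a positive multiple of $q^{-2}$, by Neumann and Zagier~\cite{NZ}. Parabolic elements move points outside the lifts of $N$ by at least $2\operatorname{arcsinh}(1/2)$, because non-zero elements of $\Lambda$ have length at least $1$. So $\inj(K_q)$ is half the length of the core when $q$ is large. Therefore $\vol(K_q)\inj(K_q)^{-\alpha} = O(q^{2\alpha})$, which grows more slowly than $q$.
\end{proof}

\end{document}
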